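\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{setup}[lemma]{Setup}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hypvol}{hypvol}
\DeclareMathOperator{\Isom}{Isom}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Col}{\mathcal{C}}
\newcommand{\Tess}{\mathcal{T}}
\newcommand{\rx}{\mathbf{x}}
\newcommand{\sv}[1]{\lVert #1\rVert}
\newcommand{\stisv}[1]{\lVert #1\rVert_{\Z}^{\infty}}

\begin{document}

\title[Stable integral simplicial volume via relabelling]
      {Stable integral simplicial volume\\ of $3$-manifolds via relabelling}
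\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Fauser, L\"oh, Moraschini,
  and Quintanilha that simplicial volume and stable integral
  simplicial volume agree for non-elliptic prime $3$-manifolds with
  empty or toroidal boundary. Efficient integral cycles are obtained
  by moving the vertices of a given cycle so that the superfluous
  simplices cancel.
\end{abstract}

\maketitle

\section{Introduction}

For an oriented compact connected manifold~$M$ and $R\in\{\Z,\R\}$, let
\[ \sv{M,\partial M}_R \coloneqq \inf\bigl\{ |c|_1 \bigm|
   \text{$c$ is a relative $R$-fundamental cycle of~$M$}\bigr\},
\]
where $|\cdot|_1$ is the $\ell^1$-norm on singular chains. Real
coefficients give Gromov's \emph{simplicial
volume}~$\sv{M,\partial M}$~\cite{Grom82}. Integral coefficients lead to
the \emph{stable integral simplicial volume}
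\[ \stisv{M,\partial M} \coloneqq \inf_{M'\to M}
   \frac{\sv{M',\partial M'}_\Z}{\deg(M'\to M)},
\]
where $M'\to M$ ranges over the connected finite coverings.

\subsection{The approximation problem}

Since simplicial volume is multiplicative under finite coverings, we
always have $\sv{M,\partial M}\leq\stisv{M,\partial M}$. The
approximation problem asks when equality holds. It does for closed
aspherical surfaces~\cite{Grom82}, and it never does for closed
hyperbolic manifolds of dimension at least~$4$~\cite{FFM}. In
dimension~$3$, equality was proved first for closed hyperbolic
manifolds~\cite{LP,FLPS} and non-elliptic graph
manifolds~\cite{LP,FFL}. The general non-elliptic prime case is due to
Fauser, L\"oh, Moraschini, and Quintanilha~\cite{FLMQ}.

\subsection{Main result}

The purpose of this article is to give a simpler proof of their theorem.

\begin{introthm}[integral approximation in dimension~$3$~{\cite[Theorem~1]{FLMQ}}]
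\label{thm:main}
  Every oriented compact connected prime $3$-manifold~$M$ that has
  empty or toroidal boundary and is not covered by~$S^3$ satisfies
  \[ \stisv{M,\partial M}=\sv{M,\partial M}=\frac{\hypvol(M)}{v_3}. \]
\end{introthm}

We write $v_3$ for the volume of the regular ideal hyperbolic
tetrahedron. The number~$\hypvol(M)$ is obtained by adding up the
volumes of the hyperbolic JSJ pieces; it is~$0$ for~$S^1\times S^2$.
The second equality is the classical computation of Gromov, Thurston,
and Soma~\cite{Grom82,Thurston,Soma}. As in the original proof, we
quote it, and so the task is to bound~$\stisv{M,\partial M}$ from above.

\subsection{Strategy of proof of Theorem~\ref{thm:main}}

The proof rests on one operation. We lift a fundamental cycle to the
universal covering and move its vertices by an arbitrary equivariant
map that respects the boundary. Simplices with a repeated vertex are
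discarded, and simplices with the same vertices and opposite
orientations are cancelled. The number of remaining simplices bounds
the stable integral simplicial volume (Proposition~\ref{prop:relabel}).
We use this \emph{relabelling} twice.

\begin{introthm}[hyperbolic pieces]\label{thm:hyp}
  Let $W$ be an oriented compact connected $3$-manifold with empty or
  toroidal boundary whose interior~$W^\circ$ is complete hyperbolic of
  finite volume. Then $\stisv{W,\partial W}\leq \vol(W^\circ)/v_3$.
\end{introthm}

Here we triangulate~$W$ finely, place the tessellation of~$\Hyp^3$ by
regular ideal tetrahedra at random, and send each vertex far towards
the ``nearest'' ideal vertex. By a form of Sperner's lemma, essentially
one simplex per ideal tetrahedron survives. Survival is a local
condition, and \emph{every} labelling gives a fundamental cycle. So it
is enough to imitate the local statistics of the random labelling by a
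periodic one, which is possible when $W$ fibres over the circle. Closed
and cusped manifolds are treated together.

For the second use, we need two terms. An oriented compact connected
$3$-manifold is \emph{admissible} if it is aspherical and its boundary
is a (possibly empty) union of $\pi_1$-injective tori. A
subgroup~$H\leq\Gamma$ is \emph{full} if every finite-index subgroup
of~$H$ contains~$H\cap\Gamma'$ for some finite-index normal
subgroup~$\Gamma'$ of~$\Gamma$.

\begin{introthm}[glueing along tori]\label{thm:glue}
  Let $M$ be admissible and let $W_1,\dots,W_s$ be the pieces obtained
  by cutting~$M$ along finitely many disjoint $\pi_1$-injective tori in
  its interior. If the fundamental groups of the pieces and of the tori
  are full in~$\pi_1(M)$, then
  \[ \stisv{M,\partial M}\leq\sum_{i=1}^s\stisv{W_i,\partial W_i}. \]
\end{introthm}

Here we join cycles of the pieces by arbitrary chains in the tori, and
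then collapse the bricks of a coarse brick wall on each torus. At most
three bricks meet, so the joining chains disappear, whatever their
norm. No control on the boundaries of the cycles is needed.

\subsection{Relation to earlier work}

The original proof~\cite{FLMQ} goes through integral foliated
simplicial volume and its locally finite and boundary-controlled
versions. It derives the cusped case by smearing from the closed
case~\cite{FLPS}, which in turn builds on two further
articles~\cite{FFM,LP}. It also uses Moore's ergodicity theorem,
ergodic decomposition, weak containment, Property~$\mathrm{EMD}^*$, and
the parametrised uniform boundary condition~\cite{FL}. The proof below
quotes none of these. Apart from textbook material and the classical
value of~$\sv{M,\partial M}$, it uses geometrisation, residual
finiteness, virtual fibring, and fullness of the JSJ subgroups, all of
which also enter the original proof, together with Scott's separability
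theorem.

Several of the ideas have precursors. The relabelling estimate is a
variant of the amenable reduction lemma~\cite{Grom09,AK} and of its
integral and dynamical versions~\cite{CS,LMS}. Completing a relative
cycle by simplices that such a lemma ignores is an idea of Gromov,
Alpert, and Katz~\cite{Grom09,AK,Alpert}. Francaviglia, Frigerio, and
Martelli exploited the regular ideal tessellation and proved JSJ
additivity for stable complexity~\cite{FFM}. Averaging over isometries
goes back to Thurston~\cite{Thurston}. Passing from a random object to
finite coverings is also the plan of the earlier
proofs~\cite{LP,FLPS,FLMQ} and of Bowen's work on circle
packings~\cite{Bowen}. The periodic approximation that this requires is
known~\cite{Bowen,Kechris,BTD}; we include a direct proof. What is new
here is the construction of the two labellings and the resulting route
to Theorem~\ref{thm:main}.

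\subsection*{Overview of this article}

Section~\ref{sec:relabel} contains the relabelling estimate and
Section~\ref{sec:pa} the periodic approximation. Theorem~\ref{thm:hyp}
is proved in Section~\ref{sec:hyp}. Theorems~\ref{thm:glue}
and~\ref{thm:main} are proved in Section~\ref{sec:glue}.

\section{Relabelling fundamental cycles}\label{sec:relabel}

From now on, all chains are integral. The definition shows that every
connected $d$-sheeted covering~$M'\to M$ satisfies
\begin{equation}\label{eq:cover}
  \stisv{M,\partial M}\leq\frac1d\cdot\stisv{M',\partial M'}.
\end{equation}

\subsection{Labellings}

Let $M$ be admissible, with fundamental group~$\Gamma$ and universal
covering~$X$. Then $X$ is contractible and the components
of~$\partial X$ are planes. The group~$\Gamma$ is torsion-free and,
like every compact $3$-manifold group, residually
finite~\cite{Hempel,AFW}.

\begin{defn}[alternating chains]
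  For a set~$L$, let $A_q(L)\coloneqq\bigwedge^{q+1}\Z[L]$, with the
  simplicial boundary operator. A map~$\ell\colon X\to L$ induces a
  chain map
  \[ \ell_*\colon C_*(X)\to A_*(L),\qquad
     \sigma\mapsto \ell(v_0)\wedge\dots\wedge\ell(v_q), \]
  where $v_0,\dots,v_q$ are the vertices of the singular
  simplex~$\sigma$. In particular, $\ell_*(\sigma)=0$ if two of the
  labels~$\ell(v_j)$ coincide.
\end{defn}

\begin{defn}[labelling]
  A \emph{labelling} of~$M$ is a $\Gamma$-equivariant
  map~$\ell\colon X\to X$, not necessarily continuous, that sends each
  boundary plane into itself.
\end{defn}

Being torsion-free, $\Gamma$ acts freely on the non-empty finite subsets
of~$X$. Hence the group of coinvariants~$A_q(X)_\Gamma$ is free abelian,
with one basis element (up to sign) for each orbit of $(q+1)$-element
subsets. We denote the associated $\ell^1$-norm by~$|\cdot|_1$. A
labelling induces a chain map
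$\ell_*\colon C_*(M)=C_*(X)_\Gamma\to A_*(X)_\Gamma$, which does not
increase norms.

\subsection{The relabelling estimate}

\begin{prop}[relabelling estimate]\label{prop:relabel}
  Let $M$ be admissible, let $c$ be a relative fundamental cycle
  of~$M$, and let $\ell$ be a labelling of~$M$. Then
  \[ \stisv{M,\partial M}\leq|\ell_*(c)|_1. \]
\end{prop}

\begin{proof}
  Only finitely many orbits of $4$-element sets occur in~$\ell_*(c)$.
  By residual finiteness, there is a normal subgroup~$\Gamma'\leq\Gamma$
  of finite index~$d$ such that each set in these orbits injects
  into~$M'\coloneqq\Gamma'\backslash X$. We fix a total order on the
  set~$M'$.

  We define a $\Gamma'$-equivariant chain map~$s\colon A_*(X)\to C_*(X)$
  by induction on the degree, starting with the identity in degree~$0$
  and making one choice for each orbit. If $\{x_0,\dots,x_q\}$ injects
  into~$M'$ and is listed in increasing order, then
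  $s(x_0\wedge\dots\wedge x_q)$ is a single singular simplex whose faces
  are those already chosen. Otherwise, it is any chain with the required
  boundary. If all~$x_j$ lie on one boundary plane, we make the choice
  inside this plane. All this is possible because $X$ and its boundary
  planes are contractible.

  The equivariant chain map~$s\circ\ell_*\colon C_*(X)\to C_*(X)$ sends
  points to points and preserves the chain complex of each boundary
  plane. The same induction therefore gives a $\Gamma'$-equivariant
  chain homotopy from~$s\circ\ell_*$ to the identity that preserves
  these subcomplexes. So, if $c'$ is the transfer of~$c$ to~$M'$, then
  $s(\ell_*(c'))$ is a relative fundamental cycle of~$M'$. The
  chain~$\ell_*(c')\in A_3(X)_{\Gamma'}$ is the transfer
  of~$\ell_*(c)$, and $s$ sends each basis element occurring in it to a
  single simplex, up to sign. Thus
  $\sv{M',\partial M'}_\Z\leq d\cdot|\ell_*(c)|_1$.
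\end{proof}

\section{Periodic approximation}\label{sec:pa}

Let $\Gamma$ be a countable group and let $\Col$ be a finite set. Then
$\Gamma$ acts from the right on the \emph{colourings}~$x\in\Col^\Gamma$
by $x^g(h)\coloneqq x(gh)$. A colouring is \emph{periodic} if its orbit
is finite, and a random colouring is \emph{invariant} if its law is
$\Gamma$-invariant. A function~$f\colon\Col^\Gamma\to\R$ is
\emph{local} if it depends on finitely many coordinates. For
periodic~$x$, we write $\overline f(x)$ for the average of~$f$ over the
orbit of~$x$.

\begin{defn}[Property~PA]
  The group~$\Gamma$ \emph{has~PA} if for every finite set~$\Col$, every
  invariant random colouring~$\rx\in\Col^\Gamma$, every local
  function~$f$, and every~$\varepsilon>0$, there is a
  periodic~$x\in\Col^\Gamma$ with
  $\overline f(x)\leq\Exp f(\rx)+\varepsilon$.
\end{defn}

\begin{prop}[fibred groups]\label{prop:pa}
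  If $\pi$ is the fundamental group of an oriented compact connected
  surface, then every semidirect product~$\pi\rtimes\Z$ has~PA.
\end{prop}

This is a form of Property~MD for these groups~\cite{Kechris,BTD}. The
proof of Lemma~\ref{lem:free} is Bowen's~\cite[Section~4]{Bowen}.
Lemma~\ref{lem:ext} is an elementary substitute for the co-induction
argument of Kechris, Bowen, and Tucker-Drob.

\subsection{Free groups}

\begin{lemma}\label{lem:free}
  Finitely generated free groups have~PA.
\end{lemma}

\begin{proof}
  Let $S$ be a basis of~$\Gamma$ and let $B$ be a ball around~$1$ in the
  word metric such that $f(x)$ depends only on~$x|_B$.
  For~$p,q\in\Col^B$ and $s\in S$, the numbers
  $w(p)\coloneqq\Prob(\rx|_B=p)$ and
  $w_s(p,q)\coloneqq\Prob(\rx|_B=p,\ \rx^s|_B=q)$ satisfy
  \[ \sum_p w(p)=1,\qquad \sum_q w_s(p,q)=w(p)=\sum_q w_s(q,p). \]
  This is a finite linear system with rational coefficients. We may thus
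  replace these numbers by a nearby non-negative rational solution that
  has the same zero entries and satisfies
  $\sum_p w(p)\cdot f(p)\leq\Exp f(\rx)+\varepsilon$.

  Let $N$ be a common denominator. We take a set~$\Omega$ of
  $N$~elements and assign types~$p_\omega\in\Col^B$ to them so that
  each~$p$ occurs $N\cdot w(p)$~times. By the equations, each~$s\in S$
  can be made to permute~$\Omega$ so that exactly $N\cdot w_s(p,q)$
  elements of type~$p$ go to elements of type~$q$. As $\Gamma$ is free,
  this defines a right action on~$\Omega$.

  Because zero entries were kept, $p_\omega(sh)=p_{\omega s}(h)$ holds
  whenever $s\in S\cup S^{-1}$ and $h,sh\in B$. Induction on the word
  length gives $p_\omega(g)=p_{\omega g}(1)$ for all~$g\in B$. So the
  colourings~$x_\omega(g)\coloneqq p_{\omega g}(1)$ of~$\Gamma$ satisfy
  $x_\omega|_B=p_\omega$ and $x_\omega^g=x_{\omega g}$. The average
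  of~$f(x_\omega)$ over~$\Omega$ is at most~$\Exp f(\rx)+\varepsilon$,
  and hence so is the average over some orbit.
\end{proof}

\subsection{Cyclic extensions}

\begin{lemma}\label{lem:ext}
  Let $\varphi\colon\Gamma\to\Z$ be an epimorphism. Suppose that every
  finite subset of~$\ker\varphi$ lies in a subgroup~$H\leq\ker\varphi$
  that has~PA and is full in~$\Gamma$. Then $\Gamma$ has~PA.
\end{lemma}

\begin{proof}
  We may assume that $0\leq f\leq1$. Let $f$ depend only on the
  coordinates in the finite set~$B$, and choose~$b\in\N$ with
  $\varphi(B)\subset[-b,b]$. Let $t\in\varphi^{-1}(1)$ and~$n>2b$. There
  is a subgroup~$H$ as in the hypothesis such that
  $E\coloneqq H\cdot\{1,t,\dots,t^{n-1}\}$ contains~$t^jB$ whenever
  $b\leq j<n-b$. Then
  \[ F(x)\coloneqq\sum_{b\leq j<n-b}f(x^{t^j}) \]
  is a local function of~$x|_E$. A $\Col$-colouring of~$E$ is the same
  as a $\Col^n$-colouring of~$H$. Applying~PA for~$H$ to~$\rx|_E$, we
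  find~$y\in\Col^E$ with finite $H$-orbit and
  $\overline F(y)\leq n\cdot\Exp f(\rx)+1$.

  Since $H$ is full, $\Gamma$ has a finite-index normal
  subgroup~$\Gamma'\subset\varphi^{-1}(n\Z)$ such that $\Gamma'\cap H$
  fixes~$y$. Let $H_0$ be the image of~$H$ in~$\Gamma/\Gamma'$, and
  choose representatives~$q$ of the left cosets of~$H_0$
  in~$\varphi^{-1}(n\Z)/\Gamma'$. Every element of~$\Gamma/\Gamma'$ is
  uniquely of the form~$qht^j$ with $h\in H_0$ and $0\leq j<n$. So
  $x(qht^j)\coloneqq y(ht^j)$ defines a periodic colouring of~$\Gamma$.
  It satisfies $x^{qh}|_E=y^h$, and therefore
  $\sum_{j=0}^{n-1}f(x^{qht^j})\leq F(y^h)+2b$. Averaging over $q$
  and~$h$ gives
  \[ \overline f(x)\leq\frac{\overline F(y)+2b}{n}
     \leq\Exp f(\rx)+\frac{2b+1}{n}, \]
  and $n$ can be taken arbitrarily large.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:pa}}

\begin{thm}[Scott~\cite{Scott78}]\label{thm:scott}
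  In the fundamental group of a compact surface or of a compact Seifert
  manifold, every finitely generated subgroup is an intersection of
  finite-index subgroups.
\end{thm}

In these groups, every finitely generated subgroup~$H$ is full. Indeed,
if $H'\leq H$ has finite index, then some finite-index subgroup of the
ambient group contains~$H'$ and misses the finitely many other cosets
of~$H'$ in~$H$; we pass to its normal core.

\begin{proof}[Proof of Proposition~\ref{prop:pa}]
  If $\pi$ is free, then it has~PA by Lemma~\ref{lem:free}. Otherwise,
  the surface is closed of positive genus and there is an
  epimorphism~$\pi\to\Z$. Its kernel is the fundamental group of a
  non-compact surface, hence free. So $\pi$ has~PA by
  Lemmas~\ref{lem:free} and~\ref{lem:ext} and Theorem~\ref{thm:scott}.

  As $\pi$ is finitely generated, each of its finite-index subgroups
  contains a characteristic subgroup~$\pi'$ of finite index, and
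  $\pi'\rtimes\Z$ has finite index in~$\pi\rtimes\Z$. Thus $\pi$ is full
  in~$\pi\rtimes\Z$, and Lemma~\ref{lem:ext} applies with~$H=\pi$.
\end{proof}

\section{The hyperbolic case}\label{sec:hyp}

In this section, we prove Theorem~\ref{thm:hyp}. We describe the
cancellation caused by the regular ideal tessellation
(Section~\ref{subsec:tess}), turn it into a random labelling
(Sections~\ref{subsec:setup} and~\ref{subsec:random}), and make this
labelling periodic (Section~\ref{subsec:proofhyp}).

\subsection{The regular ideal tessellation}\label{subsec:tess}

A regular ideal tetrahedron has dihedral angles~$\pi/3$. It is therefore
a fundamental domain for the group~$\Lambda$ generated by the
reflections in its faces, and its translates form a tessellation~$\Tess$
of~$\Hyp^3$.

We view a tile~$\tau\in\Tess$ in the Klein model with its
centre~$o_\tau$ at the origin. It is then a regular Euclidean
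tetrahedron of inradius~$1/3$, whose vertices~$\xi_0,\dots,\xi_3$ are
unit vectors. In this model, Euclidean distances are at most hyperbolic
distances. Let $B_\tau\subset\tau$ be the closed ball of Euclidean
radius~$1/4$ around~$o_\tau$; its hyperbolic diameter is~$\log(5/3)<1$.
To the vertex~$\xi_i$ we assign the part
\[ \bigl\{x\in\tau\bigm|\langle x,\xi_i\rangle
   =\max\nolimits_j\langle x,\xi_j\rangle\bigr\} \]
of~$\tau$, where the $i$-th barycentric coordinate is largest. On this
part, we have $\langle x,\xi_i\rangle\geq|x|/3$, because the inradius
is~$1/3$.

The \emph{cell} of an ideal vertex of~$\Tess$ is the union of the parts
assigned to it. The cells form a $\Lambda$-invariant, locally finite,
closed cover of~$\Hyp^3$, and only the centres lie in more than three
cells. The set~$Z$ of points lying in at least two cells is closed, has
measure zero, and meets each tile in a compact set.
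For~$v\in\Hyp^3\setminus Z$, let $\xi(v)$ be the ideal vertex whose cell
contains~$v$.

The compact set~$Z\cap\tau$ is covered by the interior of~$B_\tau$ and
by open sets that meet at most three cells. A connected set that meets
two cells meets~$Z$. By the Lebesgue lemma and $\Lambda$-invariance, we
can therefore fix~$\delta\in(0,1/20)$ with the following property:
\begin{itemize}
\item[($*$)] Every connected set of diameter at most~$\delta$ that meets
  four cells lies in the interior of one of the balls~$B_\tau$.
\end{itemize}

Tetrahedra of triangulations in~$\Hyp^3$ always carry the ambient
orientation, and we form $\ell_*(\sigma)$ by listing the vertices
of~$\sigma$ in a positive order. We call $\sigma$ \emph{rainbow}
if~$\xi_*(\sigma)\neq0$.

\begin{lemma}[a Sperner lemma]\label{lem:sperner}
  Let $X\subset\Hyp^3$ be a triangulated $3$-dimensional submanifold
  whose tetrahedra have diameter at most~$\delta$ and whose vertices
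  avoid~$Z$. Let $B_\tau$ lie in the interior of~$X$. Then all but one
  of the rainbow tetrahedra in~$B_\tau$ can be grouped into disjoint
  pairs~$\{\sigma,\sigma'\}$ with $\xi_*(\sigma)+\xi_*(\sigma')=0$.
\end{lemma}

\begin{proof}
  We work in the Klein model as above, with $\xi_0,\dots,\xi_3$
  positively ordered. Since $1/4+\delta<1/3$, the tetrahedra that
  meet~$B_\tau$ lie in the interior of~$\tau$. Extending
  $v\mapsto\xi(v)\in\{\xi_0,\dots,\xi_3\}$ simplexwise affinely gives a
  continuous map~$\psi\colon B_\tau\to\R^3$. If $x\in\partial B_\tau$
  and $v$ is a vertex of a tetrahedron containing~$x$, then
  \[ \langle x,\xi(v)\rangle\geq\langle v,\xi(v)\rangle-\delta
     \geq\tfrac13\cdot\bigl(\tfrac14-\delta\bigr)-\delta>0. \]
  Hence $\langle x,\psi(x)\rangle>0$ on~$\partial B_\tau$, and $\psi$
  has degree~$1$ over the origin. By~($*$), the zeros of~$\psi$ are
  exactly the barycentres of the rainbow
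  tetrahedra~$\sigma\subset B_\tau$. The local degree at such a zero is
  the sign in $\xi_*(\sigma)=\pm\,\xi_0\wedge\dots\wedge\xi_3$. So the
  sign~$+$ occurs exactly once more than the sign~$-$.
\end{proof}

We now move~$\Tess$ at random. The group~$G\coloneqq\Isom(\Hyp^3)$ is
unimodular. We fix a centre~$o$ and scale the Haar measure so that
$g\mapsto g\cdot o$ pushes it to the hyperbolic volume. Then $G/\Lambda$
has mass~$v_3$. Choosing $g\Lambda$ with respect to the normalised
measure gives a random tessellation~$g\Tess$ with $G$-invariant law. For
a Borel set~$D\subset\Hyp^3$, the expected number of centres of~$g\Tess$
in~$D$ is
\begin{equation}\label{eq:centres}
  \frac1{v_3}\int_{G/\Lambda}\sum_{\lambda\in\Lambda}
  \chi_D(g\lambda\cdot o)\,dg
  =\frac1{v_3}\int_G\chi_D(g\cdot o)\,dg=\frac{\vol(D)}{v_3}.
\end{equation}
Let $\eta(r)$ be the probability that a given ball of radius~$r$
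meets~$gZ$. Because $Z$ is a closed null set, $\eta(r)\to0$
as~$r\to0$.

\subsection{Setup for the random labelling}\label{subsec:setup}

\begin{setup}\label{setup:hyp}
  Let $W$ be as in Theorem~\ref{thm:hyp}, with
  $W^\circ=\Gamma\backslash\Hyp^3$, and let $\varepsilon>0$. We remove
  disjoint open horospherical cusp neighbourhoods from~$W^\circ$ and
  triangulate the remaining compact manifold so that lifted tetrahedra
  have diameter at most~$\delta/2$. In each cusp, we then attach
  $n$~layers of height~$\delta/2$. Each layer consists of the vertical
  prisms over the boundary triangles, and each prism is cut into three
  tetrahedra using a fixed order on the vertices. We identify the result
  with~$W$. Its universal covering~$X\subset\Hyp^3$ is bounded by
  horospheres and is triangulated by tetrahedra of diameter at
  most~$\delta$.

  Let $V$ and $\Sigma$ be the sets of vertices and tetrahedra of~$X$,
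  and let $V_0$ and $\Sigma_0$ be sets of representatives of their
  $\Gamma$-orbits. We call a tetrahedron \emph{peripheral} if its
  distance to~$\partial X$ is at most~$1$. As~$n\to\infty$, the
  peripheral tetrahedra lie in a bounded number of outermost layers, so
  their number in~$\Sigma_0$ stays below some constant~$N$. Each of them
  has a \emph{horizontal} edge, i.e., one that lies in a level
  horosphere, and the endpoints of these edges have distance at
  most~$r_n$, where~$r_n\to0$. We fix~$n$ so large that
  \begin{equation}\label{eq:cusp}
    N\cdot\eta(r_n)\leq\varepsilon.
  \end{equation}
  If $W$ is closed, there are no layers and no peripheral tetrahedra.
\end{setup}

To make cancellation a local condition, we record which tetrahedra are
supposed to cancel each other.

\begin{defn}[survivors]
  Let $\ell$ be a map from~$V$ to some set and let
  $m\colon\Sigma\to\Sigma$ be a map. A tetrahedron~$\sigma\in\Sigma$ is
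  \emph{cancelled} by~$(\ell,m)$ if
  \[ m(m(\sigma))=\sigma\qquad\text{and}\qquad
     \ell_*(\sigma)+\ell_*(m(\sigma))=0. \]
  This includes the case that $m(\sigma)=\sigma$ and $\sigma$ has a
  repeated label. Otherwise, $\sigma$ \emph{survives}. We write
  $f(\ell,m)$ for the number of survivors in~$\Sigma_0$.
\end{defn}

\subsection{The random labelling}\label{subsec:random}

\begin{prop}\label{prop:random}
  In the situation of Setup~\ref{setup:hyp}, there is a random pair of
  maps $\ell\colon V\to V$ and $m\colon\Sigma\to\Sigma$ such that:
  \begin{enumerate}
  \item The law of~$(\ell,m)$ is invariant under conjugation
    by~$\Gamma$.
  \item The displacements of $\ell$ and~$m$ are bounded by a constant,
    and $\ell$ sends the vertices of each boundary plane into that
    plane.
  \item We have $\Exp f(\ell,m)\leq\vol(W^\circ)/v_3+2\varepsilon$.
  \end{enumerate}
\end{prop}

\begin{proof}
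  Cells, balls, and the map~$\xi$ now refer to the random
  tessellation~$g\Tess$. Almost surely, $V$ avoids~$gZ$.

  \emph{Step~1: Horospheres as labels.}
  In each ball~$B_\tau$ contained in the interior of~$X$, we choose a
  pairing as in Lemma~\ref{lem:sperner}, uniformly at random and
  independently. We call the unpaired rainbow
  tetrahedron~$\sigma\subset B_\tau$ \emph{exceptional} and put
  $o(\sigma)\coloneqq o_\tau$. Let $m$ swap the members of each pair and
  fix all other tetrahedra.

  The tiles at an ideal vertex are related by reflections fixing that
  vertex, so their centres lie on one horosphere based there.
  For~$v\in V\setminus\partial X$, let $h(v)$ be this horosphere
  at~$\xi(v)$. For~$v\in V\cap\partial X$, let $h(v)$ be the boundary
  horosphere containing~$v$. We determine the survivors of~$(h,m)$.
  \begin{itemize}
  \item Let $\sigma$ be non-peripheral. If $\sigma$ is not rainbow, then
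    $m(\sigma)=\sigma$ and $h_*(\sigma)=0$. If $\sigma$ is rainbow, then
    by~($*$) it lies in a ball~$B_\tau$, and this ball
    misses~$\partial X$ because its diameter is less than~$1$.
    Off~$\partial X$, the map~$h$ factors through~$\xi$. So $\sigma$ is
    cancelled unless it is exceptional.
  \item Let $\sigma$ be peripheral. With probability at
    least~$1-\eta(r_n)$, the endpoints of a given horizontal edge
    of~$\sigma$ lie in the same cell. Then $\sigma$ is not rainbow,
    so~$m(\sigma)=\sigma$. The two endpoints lie on the same boundary
    plane or are both interior, so they have the same $h$-label. Thus
    $\sigma$ is cancelled.
  \end{itemize}
  Let $D\subset\Hyp^3$ be a Borel fundamental domain for~$\Gamma$.
  Invariance gives the usual mass transport identity
  \begin{align*}
    \sum_{\sigma\in\Sigma_0}\Prob(\sigma\text{ exceptional})
    &=\sum_{\sigma\in\Sigma_0}\sum_{\gamma\in\Gamma}
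      \Prob\bigl(\sigma\text{ exceptional},\ o(\sigma)\in\gamma^{-1}D\bigr)\\
    &=\sum_{\sigma\in\Sigma}
      \Prob\bigl(\sigma\text{ exceptional},\ o(\sigma)\in D\bigr).
  \end{align*}
  Since $\sigma\mapsto o(\sigma)$ is injective, the last sum is at most
  the expected number of centres in~$D$. From \eqref{eq:centres}
  and~\eqref{eq:cusp}, we obtain
  \[ \Exp f(h,m)\leq\frac{\vol(W^\circ)}{v_3}+\varepsilon. \]

  \emph{Step~2: Vertices as labels.}
  We fix a $\Gamma$-equivariant Borel map~$\nu\colon\Hyp^3\to V$ that
  sends each boundary plane into itself; it suffices to choose it
  on~$D$. Each horosphere in the image of~$h$ is a Euclidean plane. On
  each of them, we independently place a grid of squares of side~$k$,
  rotated and translated uniformly at random. For~$v\in V$, let $z(v)$
  be the midpoint of the square that contains the orthogonal projection
  of~$v$ to~$h(v)$, and set $\ell'(v)\coloneqq\nu(z(v))$.

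  We condition on $g\Tess$ and~$m$ and consider a
  tetrahedron~$\sigma\in\Sigma_0$ that is cancelled by~$(h,m)$.
  As~$k\to\infty$, two given points of a horosphere lie in the same
  square with probability tending to~$1$. So, with probability tending
  to~$1$, the map~$\ell'$ factors through~$h$ on the at most eight
  vertices of $\sigma$ and~$m(\sigma)$. In this case, $\sigma$ is
  cancelled by~$(\ell',m)$ as well. By dominated convergence, we can
  fix~$k$ with $\Exp f(\ell',m)\leq\Exp f(h,m)+\varepsilon/2$.

  Finally, let $\ell(v)\coloneqq\ell'(v)$ if $d(v,\ell'(v))\leq R$, and
  $\ell(v)\coloneqq v$ otherwise. Almost surely, $f(\ell,m)=f(\ell',m)$
  for all sufficiently large~$R$. Using dominated convergence again, we
  fix~$R$ such that (3) holds. Property~(2) holds by construction.
  Property~(1) holds because the law of~$g\Tess$ is invariant and all
  subsequent choices are equivariant in law.
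\end{proof}

\subsection{Proof of Theorem~\ref{thm:hyp}}\label{subsec:proofhyp}

\begin{thm}[virtual fibring; Agol, Wise~\cite{Agol08,Agol13,Wise}]
\label{thm:fibre}
  Every manifold~$W$ as in Theorem~\ref{thm:hyp} has a connected finite
  covering that fibres over~$S^1$ with compact connected fibre.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
  By~\eqref{eq:cover} and Theorem~\ref{thm:fibre}, we may assume that
  $W$ fibres over~$S^1$. Then $\Gamma=\pi_1(W)$ has~PA
  (Proposition~\ref{prop:pa}). We use Setup~\ref{setup:hyp}.

  Because $\Gamma$ acts freely on $V$ and~$\Sigma$, a pair of maps
  $\ell\colon V\to V$ and $m\colon\Sigma\to\Sigma$ is the same as a
  map~$x\colon\Gamma\to V^{V_0}\times\Sigma^{\Sigma_0}$, via
  \[ x(\gamma)\coloneqq
     \bigl((\gamma^{-1}\ell\gamma)|_{V_0},\
           (\gamma^{-1}m\gamma)|_{\Sigma_0}\bigr). \]
  The shift~$x\mapsto x^\gamma$ corresponds to conjugation. So
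  Proposition~\ref{prop:random} provides an invariant random colouring
  with a finite set~$\Col$ of colours, each of which respects the
  boundary planes. \emph{Every}~$x\in\Col^\Gamma$ then encodes a
  pair~$(\ell,m)$ in which $\ell$ respects the boundary planes. The
  function~$f$ is local on~$\Col^\Gamma$, and $f(x^\gamma)$ counts the
  survivors in~$\gamma\cdot\Sigma_0$.

  Property~PA therefore gives a pair~$(\ell,m)$ that is equivariant
  under a subgroup~$\Gamma'\leq\Gamma$ of finite index~$d$ and has at
  most
  \[ d\cdot\Bigl(\frac{\vol(W^\circ)}{v_3}+3\varepsilon\Bigr) \]
  $\Gamma'$-orbits of survivors. Extended by the identity
  on~$X\setminus V$, the map~$\ell$ is a labelling of the admissible
  manifold~$W'\coloneqq\Gamma'\backslash X$. Let $c$ be the relative
  fundamental cycle given by the triangulation of~$W'$ and an order on
  its vertices. Then
  \[ \ell_*(c)=\sum_{\sigma\in\Gamma'\backslash\Sigma}\ell_*(\sigma)
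     \quad\text{in }A_3(X)_{\Gamma'}. \]
  On the orbits of cancelled tetrahedra, $m$ induces an involution that
  changes the sign of~$\ell_*(\sigma)$. Their total contribution is thus
  equal to its own negative, and so it is zero. Now \eqref{eq:cover} and
  Proposition~\ref{prop:relabel} show that
  \[ \stisv{W,\partial W}\leq\frac{|\ell_*(c)|_1}{d}
     \leq\frac{\vol(W^\circ)}{v_3}+3\varepsilon. \]
  Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\section{The glueing step}\label{sec:glue}

\subsection{Proof of Theorem~\ref{thm:glue}}

For a positive integer~$k$, the \emph{bricks}
\[ [0,2k)\times[0,k)+i\cdot(2k,0)+j\cdot(k,k)\qquad(i,j\in\Z) \]
form a partition of~$\R^2$ that is invariant under~$2k\Z^2$; this is
Lebesgue's brick wall. A set of diameter less than~$k$ meets at most
three bricks. Indeed, it lies in two adjacent rows and meets at most two
bricks in each, and the vertical joints of adjacent rows are at least
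$k$~apart.

\begin{proof}[Proof of Theorem~\ref{thm:glue}]
  Let $\varepsilon>0$. For each~$i$, we choose a connected
  $d_i$-sheeted covering~$W_i'\to W_i$ with a relative fundamental cycle
  of norm at most $d_i\cdot(\stisv{W_i,\partial W_i}+\varepsilon)$.
  Since the groups of the pieces are full, there is a regular
  covering~$M'\to M$ of finite degree~$d$ such that every piece of~$M'$
  over~$W_i$ covers~$W_i'$. Adding up the transfers of the chosen cycles
  gives a chain~$a\in C_3(M')$ with
  \begin{equation}\label{eq:a}
    \frac{|a|_1}{d}\leq
    \sum_{i=1}^s\bigl(\stisv{W_i,\partial W_i}+\varepsilon\bigr).
  \end{equation}
  On each lifted cutting torus, $\partial a$ is the sum of two
  fundamental cycles with opposite orientations, hence a boundary. So
  there is a $3$-chain~$b$ supported on these tori such that
  $c\coloneqq a-b$ is a relative cycle of~$M'$. It is a relative
  fundamental cycle, because it represents the local orientation at the
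  interior points of the pieces.

  We identify each cutting torus of~$M$ with~$\R^2/\Z^2$. This makes the
  planes above these tori in the universal covering~$X$ Euclidean. We
  choose~$k$ larger than the diameters of the lifts of the simplices
  of~$b$ to these planes. The groups of the tori are full. After
  replacing~$M'$ by a further finite regular covering of~$M$ and
  $a,b,c$ by their transfers, we may therefore assume that the
  projection of every lifted torus to~$\R^2/\Z^2$ factors
  through~$\R^2/2k\Z^2$. This preserves~\eqref{eq:a}.

  Pulling back the brick wall now partitions the planes into bricks in a
  $\pi_1(M')$-invariant way. Let $\ell\colon X\to X$ send each brick to
  its midpoint and fix all points off the planes. This is a labelling
  of~$M'$. The four vertices of a lifted simplex of~$b$ receive at most
  three labels, so~$\ell_*(b)=0$. By \eqref{eq:cover} and
  Proposition~\ref{prop:relabel},
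  \[ \stisv{M,\partial M}\leq\frac{|\ell_*(c)|_1}{d}
     =\frac{|\ell_*(a)|_1}{d}\leq\frac{|a|_1}{d}. \]
  The claim follows from~\eqref{eq:a} by letting~$\varepsilon\to0$.
\end{proof}

\subsection{Seifert manifolds}

The Seifert case is known~\cite{LP,FFL}. It also follows quickly from
Theorem~\ref{thm:glue}.

\begin{lemma}\label{lem:seifert}
  Let $W$ be an admissible Seifert manifold, or the product of~$S^1$
  with an oriented compact connected surface. Then
  $\stisv{W,\partial W}=0$.
\end{lemma}

\begin{proof}
  A product with~$S^1$ covers itself with arbitrarily large degree,
  which settles this case. An admissible Seifert manifold is finitely
  covered by an oriented circle bundle over an oriented
  surface~$F\not\cong S^2$~\cite{Scott83,AFW}. By~\eqref{eq:cover}, we
  may assume that $W$ is such a bundle. If $\partial F\neq\emptyset$,
  then the bundle is a product. Otherwise, the torus over a
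  non-separating simple closed curve in~$F$ is $\pi_1$-injective and
  cuts~$W$ into a product. Theorem~\ref{thm:glue} applies because of
  Theorem~\ref{thm:scott}.
\end{proof}

\subsection{The JSJ decomposition}

\begin{thm}[geometric decomposition~\cite{AFW,WZ}]\label{thm:jsj}
  Let $M$ be as in Theorem~\ref{thm:main} and not homeomorphic to
  $S^1\times S^2$ or~$S^1\times D^2$.
  \begin{enumerate}
  \item The manifold~$M$ is irreducible and admissible. Its JSJ tori are
    $\pi_1$-injective and cut it into admissible pieces, each of which
    is Seifert or has complete hyperbolic interior of finite volume.
  \item The fundamental groups of the JSJ pieces and of the JSJ tori are
    full in~$\pi_1(M)$.
  \end{enumerate}
\end{thm}

The first part is the geometrisation theorem, combined with the loop and
sphere theorems~\cite[Chapter~1]{AFW}. The second part is due to Wilton
and Zalesskii~\cite[Theorem~A]{WZ}, who state it for closed manifolds.
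If $M$ has boundary and at least one JSJ torus, one glues a hyperbolic
knot exterior to each boundary component. The JSJ pieces and tori of~$M$
are among those of the resulting closed irreducible manifold, and
fullness in its fundamental group implies fullness in the
subgroup~$\pi_1(M)$.

\subsection{Proof of Theorem~\ref{thm:main}}

For $S^1\times S^2$ and $S^1\times D^2$, all three quantities are zero
(Lemma~\ref{lem:seifert}). In all other cases, Theorem~\ref{thm:jsj}
applies, and we obtain
\begin{align*}
  \sv{M,\partial M}
  &\leq\stisv{M,\partial M}\\
  &\leq\sum_{W\text{ JSJ piece}}\stisv{W,\partial W}
  &&\text{(Theorem~\ref{thm:glue})}\\
  &\leq\frac{\hypvol(M)}{v_3}
  &&\text{(Theorem~\ref{thm:hyp}, Lemma~\ref{lem:seifert})}\\
  &=\sv{M,\partial M}
  &&\text{(Gromov, Thurston, Soma~\cite{Soma}).}
\end{align*}
Hence equality holds throughout. \qed

\end{document}
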